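# Exact criteria for zero subsequences of Bernstein spaces and for completeness of exponentials on a segment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khabibullin described the zero subsequences of the Bernstein space $B^\infty_\sigma$ by means of test functions. His criterion decides completeness of exponentials in $L^p(I)$ and $C(I)$ up to one or two exponentials. We show that adding an entropy term describes the zero subsequences of $B^p_\sigma$ for every $0<p\le\infty$, also with weights, and that an explicit elementary family of test functions suffices. This gives a completeness criterion in $L^2(I)$ for arbitrary complex frequencies, with no loss of exponentials. We also prove that $L^2(I)$ is the only one of the spaces $L^p(I)$, $C(I)$ that admits an exact criterion of this form. In the other spaces we obtain an exact criterion by adding one test on the canonical product.

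## 1. Known results

Throughout, $z=x+iy$, $\mathbb R_*=\mathbb R\setminus\{0\}$, $\mathbb C_*=\mathbb C\setminus\{0\}$, and $I=[-\sigma,\sigma]$ with $\sigma>0$. Let $\Lambda$ be a sequence in $\mathbb C_*$ without limit points in $\mathbb C$. Repetitions are allowed, and $n_\Lambda$ is the counting measure. Excluding $0$ is harmless, since moving finitely many points does not affect the properties studied here.

We call $\Lambda$ a *zero subsequence* for a space of entire functions if some $f\not\equiv0$ in the space vanishes on $\Lambda$, with multiplicities. The space $B^p_\sigma$ consists of the entire functions of exponential type at most $\sigma$ that belong to $L^p(\mathbb R)$. Put
$$E(\Lambda)=\{t^je^{i\lambda t}:\ 0\le j<n_\Lambda(\{\lambda\})\},\qquad X_p=L^p(I)\ \ (1\le p<\infty),\qquad X_\infty=C(I).$$
With $d\Pi(t)=dt/(\pi(1+t^2))$, the Poisson integral and the Hilbert transform are
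$$Pg(z)=\int_{\mathbb R} g(x+|y|t)\,d\Pi(t),\qquad \tilde g(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{g(t)}{x-t}\,dt .$$

Let $\mathcal T$ be the class of continuous functions $\varphi:\mathbb R_*\to[0,\infty)$ such that

- $\varphi(x)=0$ for large $|x|$;
- $\limsup_{x\to0}\varphi(x)/\log(1/|x|)\le1$;
- $P\varphi$ is subharmonic in $\mathbb C_*$.

Put $\mathcal T_{\rm sm}=\mathcal T\cap C^\infty(\mathbb R_*)$. In Khabibullin's classes $R\mathcal P_0^m$, $m\ge2$, the third condition is replaced by the requirement that $\varphi$ is $C^m$ and $\tilde\varphi'\le0$ on $\{\varphi>0\}$. The distribution $\Delta P\varphi$ is carried by $\mathbb R$ and equals $-2\tilde\varphi'$, and the submean inequality is trivial at zeros of $\varphi$. Hence $\mathcal T_{\rm sm}\subset R\mathcal P_0^m\subset\mathcal T$.

**Theorem K** (announced by Khabibullin [9]; published by Khabibullin, Talipova and Khabibullin [10]). *$\Lambda$ is a zero subsequence for $B_\sigma^\infty$ if and only if*
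$$\sup_{\varphi\in R\mathcal P_0^m}\Big(\sum_{\lambda\in\Lambda}P\varphi(\lambda)-\frac\sigma\pi\int_{\mathbb R}\varphi\,dx\Big)<\infty .$$
*If the supremum is infinite, $E(\Lambda)$ is complete in every $X_p$. If it is finite, $E(\Lambda)$ is incomplete after removing one point when $p\ge2$, and two points when $p<2$.*

Baiguskarov, Talipova and Khabibullin [1] extended the description to pointwise bounds $|f|\le e^M$. These are the best general criteria of this type known to me. They do not decide completeness in any $X_p$. For example, for $\sigma=\pi$ Theorem K does not distinguish the orthogonal basis $E(\mathbb Z+\frac12)$ from the same basis with one element removed.

Two other general results should be mentioned. The Beurling–Malliavin theorem [2] gives the radius of completeness, but does not decide completeness at that radius. The Toeplitz approach [13] restates completeness exactly as the triviality of a Toeplitz kernel.

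The closest result in method is that of Hou and Yang [8]. They characterized uniqueness sequences of the Hilbert Bargmann–Fock space by planar Jensen potentials and Gaussian relative entropy, and reduced their criterion to polynomial tests.

## 2. New results

For $\varphi\in\mathcal T$, the distribution $\mu_\varphi=\delta_0-\frac1\pi\tilde\varphi'$ is a probability measure on $\mathbb R$ (Lemma 4). Put $J_k=[k-\frac12,k+\frac12)$ and
$$m_k(\varphi)=\mu_\varphi(J_k)=\delta_{k0}+\frac{\tilde\varphi(k-\frac12)-\tilde\varphi(k+\frac12)}\pi,\qquad \operatorname{Ent}\varphi=\sum_{k\in\mathbb Z}m_k(\varphi)\log\frac1{m_k(\varphi)} .$$
Here we use the representative of $\tilde\varphi$ that is continuous on $\mathbb R_*$, and terms with $m_k=0$ are zero.

Let $\mathcal T_{\rm el}$ be the family of *elementary* test functions
$$\varphi(x)=\frac1n\log^+\Big(c\prod_{j=1}^n\Big|1-\frac{t_j}x\Big|\Big),\qquad n\ge1,\quad 0<c<1,\quad t_1,\dots,t_n\in\mathbb R .$$
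These belong to $\mathcal T$ for all values of the parameters, so no condition on a Hilbert transform has to be checked.

A *weight* is a continuous $\omega:\mathbb R\to\mathbb R$ with $|\omega(x)-\omega(x')|\le\kappa(|x-x'|)$, where $\kappa$ is nondecreasing and $\int_1^\infty\kappa(t)t^{-2}dt<\infty$. Examples are $s\log(1+|x|)$ and $s|x|^\alpha$, with $s\in\mathbb R$ and $0<\alpha<1$. Let $B^p_{\sigma,\omega}$ consist of the entire $f$ of exponential type at most $\sigma$ with $fe^{-\omega}\in L^p(\mathbb R)$. Put
$$L(\varphi)=\sum_{\lambda\in\Lambda}P\varphi(\lambda)-\frac\sigma\pi\int\varphi\,dx-\int\omega\,d\mu_\varphi,\qquad S_p(\Lambda)=\sup_{\varphi\in\mathcal T}\Big(L(\varphi)+\frac1p\operatorname{Ent}\varphi\Big).$$

**Theorem 1.** *Let $0<p\le\infty$ and let $\omega$ be a weight. Then $\Lambda$ is a zero subsequence for $B^p_{\sigma,\omega}$ if and only if $S_p(\Lambda)<\infty$. The same holds with $\mathcal T$ replaced by $\mathcal T_{\rm sm}$, $R\mathcal P_0^m$ or $\mathcal T_{\rm el}$.*

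The case $p=\infty$, $\omega=0$ contains the Main Theorem of [9], which our proof does not use. The range $p<\infty$ and the family $\mathcal T_{\rm el}$ are the new parts.

In the next two theorems $\omega=0$, $1\le p\le\infty$ and $1/p+1/q=1$.

**Theorem 2.** *Put $p_-=\min(p,2)$ and $p_+=\max(p,2)$.*

**(a)** *$E(\Lambda)$ is complete in $L^2(I)$ if and only if*
$$\sup_{\varphi\in\mathcal T_{\rm el}}\Big(\sum_{\lambda\in\Lambda}P\varphi(\lambda)-\frac\sigma\pi\int\varphi\,dx+\frac12\operatorname{Ent}\varphi\Big)=\infty .$$

**(b)** *If $S_{p_+}(\Lambda)=\infty$, then $E(\Lambda)$ is complete in $X_p$. If $S_{p_-}(\Lambda)<\infty$, it is incomplete in $X_p$.*

**(c)** *In the remaining case, removing any one point gives an incomplete system, and adding any one point gives a complete one. The limit $F_\Lambda(z)=\lim_{R\to\infty}\prod_{|\lambda|\le R}(1-z/\lambda)$ exists, and $E(\Lambda)$ itself is complete in $X_p$ if and only if*
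$$\sup_N\Big\|\sum_{|n|<N}\Big(1-\frac{|n|}N\Big)F_\Lambda\Big(\frac{\pi n}{2\sigma}\Big)e^{int}\Big\|_{L^q(-\pi,\pi)}=\infty .$$

Thus test functions alone lose nothing in $L^2$, and at most one exponential in every other $X_p$. The next theorem shows that this cannot be improved.

**Theorem 3.** *Let $p\ne2$.*

**(a)** *For every $\varepsilon>0$ there are sequences $\Lambda=\{\lambda_k\}$ and $\Gamma=\{\gamma_k\}$, with $\gamma_k\in\{\lambda_k,\bar\lambda_k\}$ and $|\gamma_k-\lambda_k|\le\varepsilon$, such that $E(\Lambda)$ is incomplete and $E(\Gamma)$ is complete in $X_p$.*

**(b)** *There are real sequences $\Lambda_0,\Lambda_1,\Lambda_2$ with $2n_{\Lambda_1}=n_{\Lambda_0}+n_{\Lambda_2}$ such that $E(\Lambda_0)$ and $E(\Lambda_2)$ are incomplete in $X_p$, while $E(\Lambda_1)$ is complete.*

Since $P\varphi(\bar\lambda)=P\varphi(\lambda)$, part (a) shows that no condition on the sums $\sum P\varphi(\lambda)$ can decide completeness when $p\ne2$. Part (b) rules out other test functions as well.

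**Corollary.** *A criterion of the form*
$$E(\Lambda)\text{ is incomplete in }X_p\iff\sup_\alpha\Big(\sum_{\lambda\in\Lambda}\psi_\alpha(\lambda)-c_\alpha\Big)<\infty,$$
*with functions $\psi_\alpha\ge0$ and constants $c_\alpha$ independent of $\Lambda$, exists if and only if $p=2$. This remains true if only real $\Lambda$ are considered.*

Indeed, for $p=2$ Theorem 2(a) is such a criterion. For $p\neq2$, any such condition that holds for $\Lambda_0$ and $\Lambda_2$ also holds for $\Lambda_1$.

By the theorem of Elsner and Young [3, 15], bounded vertical displacements preserve completeness in $L^2$. Theorem 3(a) shows that this fails in every other $X_p$. For $L^1$ and $C$ the failure is, to my knowledge, due to Sedletskii (see also [14]). I have not found the cases $1<p<\infty$ in the literature.

**Sources of the method.** Duality with Jensen measures is Khabibullin's approach to zero subsequences. Its combination with entropy, and the division into finite and infinite residual mass in Step 3 below, appear for the Fock space in [8]. Here the entropy is discrete and is linearized by a minimax argument, which treats all $p$ at once. The products in Lemma 7 are of the kind familiar from refinement equations.

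## 3. Test functions

Subharmonic functions are assumed not identically $-\infty$, and $\nu_u=\frac1{2\pi}\Delta u$ is the Riesz measure of $u$.

A *Jensen measure* is a compactly supported probability measure $\mu$ on $\mathbb C$ such that $u(0)\le\int u\,d\mu$ for all $u$ subharmonic in $\mathbb C$. A *Jensen potential* is a subharmonic function $V\ge0$ on $\mathbb C_*$ that vanishes near $\infty$ and for which $V+\log|z|$ is bounded above near $0$. We use two standard facts [11, §2.2]. First, the formula
$$V(z)=\int\log|1-w/z|\,d\mu(w)$$
gives a bijection between Jensen measures and Jensen potentials. Second, if $u$ is subharmonic in $\mathbb C$ and $u(0)>-\infty$, then
$$\int u\,d\mu=u(0)+\int_{\mathbb C_*}V\,d\nu_u.\tag{1}$$

**Lemma 4.** *Let $\varphi\in\mathcal T$ vanish outside $[-R,R]$.*

*(i) $P\varphi+\log|z|$ extends subharmonically to $\mathbb C$, with Riesz measure $\mu_\varphi$. This is a probability measure on $\mathbb R$ with no atoms in $\mathbb R_*$, and it has density at most $\|\varphi\|_1/x^2$ on $|x|>2R$. In particular $m_k(\varphi)=O(k^{-2})$ and $\operatorname{Ent}\varphi<\infty$.*

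*(ii) Suppose $\varphi_n\in\mathcal T$ vanish outside a fixed interval and $\varphi_n\to\varphi$ in $L^1(\mathbb R)$. Then $m_k(\varphi_n)\to m_k(\varphi)$ for every $k$, and $\int M\,d\mu_{\varphi_n}\to\int M\,d\mu_\varphi$ for every continuous $M\in L^1(\Pi)$.*

*Proof.* (i) For $\varepsilon>0$ we have $\varphi(x)\le(1+\varepsilon)\log(|x+i|/|x|)+C_\varepsilon$. Taking Poisson integrals shows that $P\varphi+(1+\varepsilon)\log|z|$ is bounded above near $0$. It therefore extends subharmonically, and in the unit disc it is at most $\max_{|z|=1}P\varphi$. Letting $\varepsilon\to0$, we see that $P\varphi+\log|z|$ is bounded above near $0$, so it extends too.

Its Riesz measure is $\delta_0+\frac1{2\pi}\Delta P\varphi=\mu_\varphi$. The total mass is $1$ because $P\varphi\to0$ at infinity. There are no atoms in $\mathbb R_*$ because $P\varphi$ is finite there. For $|x|>R$ the density is $\pi^{-2}\int\varphi(t)(x-t)^{-2}dt$.

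(ii) We have $P\varphi_n\to P\varphi$ in $L^1_{\rm loc}(\mathbb C)$, so $\mu_{\varphi_n}\to\mu_\varphi$ vaguely. Both claims follow from the uniform tail bound in (i) and the absence of atoms at half-integers. ∎

**Lemma 5.** *Let $\mu$ be a Jensen measure whose potential $V$ is continuous on $\mathbb C_*$, and let $\varphi=V|_{\mathbb R_*}$. Then $\varphi\in\mathcal T$, $V\le P\varphi$, and*
$$\varphi(x)=\int\log|1-t/x|\,d\mu_\varphi(t)\qquad(x\in\mathbb R_*).\tag{2}$$
*For every continuous $M\in L^1(\Pi)$,*
$$\int(\sigma|y|+PM)\,d\mu=\frac\sigma\pi\int\varphi\,dx+\int M\,d\mu_\varphi.\tag{3}$$

*Proof.* Define a probability measure $\mu'$ on $\mathbb R$ by $\int g\,d\mu'=\int Pg\,d\mu$. It has density $O(x^{-2})$ near infinity. The kernel
$$K(z,w)=P[\log|\cdot-w|](z)=\tfrac12\log\big((x-\operatorname{Re}w)^2+(|y|+|\operatorname{Im}w|)^2\big)$$
is symmetric and satisfies $K(z,w)\ge\log|z-w|$. By Fubini's theorem,
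$$P\varphi(z)+\log|z|=\int K(z,w)\,d\mu(w)=\int\log|z-t|\,d\mu'(t).$$
The first equality gives $P\varphi\ge V$. The second gives $\varphi\in\mathcal T$, $\mu_\varphi=\mu'$ and (2). Finally, (1) with $u=\sigma|y|$, whose Riesz measure is $\frac\sigma\pi dx$ on $\mathbb R$, gives (3). ∎

Each elementary test function is the restriction of a continuous Jensen potential, given by the same formula with $z$ in place of $x$. Hence $\mathcal T_{\rm el}\subset\mathcal T$.

Also, for $\varphi\in\mathcal T$ and $\varepsilon>0$, Lemma 4 shows that $V_\varepsilon=(P\varphi-\varepsilon)^+$ is a continuous Jensen potential. Its restriction to $\mathbb R_*$ is $\varphi_\varepsilon=(\varphi-\varepsilon)^+$.

## 4. Proof of Theorem 1

Put $W_0(z)=\sigma|y|+P\omega(z)$. If $|z-z'|\le r$, then
$$|P\omega(z)-P\omega(z')|\le\int\kappa\big(r(1+|t|)\big)\,d\Pi(t)\le\frac{4r}\pi\int_r^\infty\frac{\kappa(s)}{s^2}\,ds.$$
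Consequently,
$$W_0(z)\le\sigma|z|+o(|z|),\qquad |W_0(z)-W_0(z')|\le C\quad\text{for }|z-z'|\le1.\tag{4}$$

### Necessity

Let $0\not\equiv f\in B^p_{\sigma,\omega}$ vanish on $\Lambda$. After dividing by a monomial we may assume $f(0)=1$. Put $h=|f|e^{-\omega}$ on $\mathbb R$ and $b_k=\sup_{J_k}h$.

Since $\log^+|f|\in L^1(\Pi)$, the function $f$ is of Cartwright class. Hence [12, Lecture 16]
$$\log|f|\le\sigma|y|+P[\log|f|]=W_0+P[\log h].\tag{5}$$

We claim that $b\in\ell^p$. This is clear for $p=\infty$. For $p<\infty$, (5) and Jensen's inequality give $|f|^pe^{-pW_0}\le P[h^p]$, which is integrable over the strip $|y|\le1$. By (4) and the submean inequality for $|f|^p$, the number $b_k^p$ is at most a constant times the integral of $|f|^pe^{-pW_0}$ over $[k-2,k+2]\times[-1,1]$. The claim follows.

Fix $\varphi\in\mathcal T$ and put $M_n=\omega+\max(\log h,-n)$. By (5), $\log|f|\le\sigma|y|+PM_n$. Integrating against the Jensen measure of $V_\varepsilon$ and using (1) and (3), we get
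$$\sum_\lambda V_\varepsilon(\lambda)\le\frac\sigma\pi\int\varphi_\varepsilon\,dx+\int M_n\,d\mu_{\varphi_\varepsilon}.$$
Let $\varepsilon\to0$, using Lemma 4(ii), and then let $n\to\infty$. This gives $L(\varphi)\le\sum_km_k\log b_k$. For $p<\infty$, concavity of the logarithm yields
$$L(\varphi)+\frac1p\operatorname{Ent}\varphi\le\frac1p\sum_{m_k>0}m_k\log\frac{b_k^p}{m_k}\le\log\|b\|_p .$$
For $p=\infty$ the final bound is immediate. Thus $S_p(\Lambda)<\infty$.

### Sufficiency of smooth tests

Assume that $L(\varphi)+\frac1p\operatorname{Ent}\varphi\le A$ for all $\varphi\in\mathcal T_{\rm sm}$.

**Step 1: linearizing the entropy.** We find a continuous $M\in L^1(\Pi)$, bounded above, such that $e^M\in L^p(\mathbb R)$ and
$$L(\varphi)\le A+\int M\,d\mu_\varphi\qquad(\varphi\in\mathcal T_{\rm sm}).\tag{6}$$
For $p=\infty$ take $M=0$. For $p<\infty$ put
$$\mathcal K=\Big\{(a_k)_{k\in\mathbb Z}:\ a_k\ge\frac1{1+k^2},\ \sum_k a_k\le5\Big\},\qquad G(\varphi,a)=L(\varphi)-\frac1p\sum_km_k(\varphi)\log a_k .$$
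The set $\mathcal K$ is convex and compact in the product topology. The function $G$ is finite, and it is affine in $\varphi$ on the convex set $\mathcal T_{\rm sm}$. It is convex in $a$. It is also continuous in $a$, because $m_k(\varphi)=O(k^{-2})$ and $|\log a_k|\le\log(5+k^2)$. Under these hypotheses Ky Fan's minimax theorem [4] gives
$$\min_a\sup_\varphi G=\sup_\varphi\min_aG .$$

For a given $\varphi$, the sequence $a_k=m_k(\varphi)+(1+k^2)^{-1}$ lies in $\mathcal K$ and satisfies $G(\varphi,a)\le L(\varphi)+\frac1p\operatorname{Ent}\varphi\le A$. Hence a single $a\in\mathcal K$ satisfies $G(\varphi,a)\le A$ for all $\varphi\in\mathcal T_{\rm sm}$. With this $a$, define $M$ by
$$e^{pM(x)}=\sum_ka_k\,(2-|x-k|)^+ .$$
The right side is continuous, bounded, integrable, and at least $a_k$ on $J_k$. So $M$ has all the required properties.

**Step 2: a subharmonic solution.** Let $F$ be an entire function with zero sequence exactly $\Lambda$ and $F(0)=1$. The function $W=W_0+PM$ is continuous on $\mathbb C$. We claim that
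$$\int(W-\log|F|)\,d\mu\ge-A\quad\text{for every Jensen measure }\mu.\tag{7}$$
If the potential $V$ of $\mu$ is smooth on $\mathbb C_*$, then $\varphi=V|_{\mathbb R_*}\in\mathcal T_{\rm sm}$. By (1), Lemma 5 and (6),
$$\int\log|F|\,d\mu=\sum_\lambda V(\lambda)\le\sum_\lambda P\varphi(\lambda)\le A+\int W\,d\mu .$$

For general $\mu$, let $\mu^\delta$ be the law of $e^{\delta\xi}w$. Here $w$ has law $\mu$, and $\xi$ is independent of $w$ with a smooth, radial, compactly supported density on $\mathbb C$. Then $\mu^\delta$ is a Jensen measure. Its potential $\mathbb E\,V(e^{-\delta\xi}z)$ is smooth on $\mathbb C_*$, being a mollification in the variable $\log z$. The submean inequality in $\xi$ gives $\int\log|F|\,d\mu\le\int\log|F|\,d\mu^\delta$. Also $\int W\,d\mu^\delta\to\int W\,d\mu$ as $\delta\to0$. This proves (7).

We now use Edwards' theorem [5, Chapter 1], for the cone of restrictions to $D_R=\{|z|\le R\}$ of functions subharmonic in $\mathbb C$. For lower semicontinuous $\psi:D_R\to(-\infty,\infty]$, it states that
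$$\sup\{v(0):\ v\text{ subharmonic in }\mathbb C,\ v\le\psi\text{ on }D_R\}=\inf_\mu\int\psi\,d\mu,$$
where $\mu$ runs over the Jensen measures supported in $D_R$.

Take $\psi=W-\log|F|$. By (7) there are subharmonic $v_R$ with $v_R\le\psi$ on $D_R$ and $v_R(0)\ge-A-1$. The maximum principle, applied on circles that avoid $\Lambda$, shows that $v_1,v_2,\dots$ are locally uniformly bounded above. They do not tend to $-\infty$ at $0$. So a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$ [6, Theorem 4.1.9]. The inequality
$$v+\log|F|\le W_0+PM\tag{8}$$
holds almost everywhere. It then holds everywhere, since the left side is subharmonic and the right side is continuous.

**Step 3: an entire solution.** Put $\nu=\nu_v$.

*Case 1: $\nu(\mathbb C)=\infty$.* Choose a disc $D$ with $N=\nu(D)>3+1/p$. Write $v=v_0+\int_D\log|z-w|\,d\nu(w)$ with $v_0$ subharmonic. Then
$$v_0+\log|F|\le W_0-N\log(1+|z|)+C\quad\text{on }\mathbb C .$$
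For large $|z|$ this follows from (8), as $M$ is bounded above. On compact sets it follows from upper semicontinuity.

By the Hörmander–Bombieri theorem [7, §4.4], for any subharmonic $v_0$ there is an entire $g\not\equiv0$ with
$$\int_{\mathbb C}|g|^2e^{-2v_0}(1+|z|^2)^{-3}\,dx\,dy<\infty .$$
Put $f=Fg$. Then $|f|^2e^{-2W_0}(1+|z|)^{2N-6}$ is integrable over $\mathbb C$. The submean inequality and (4) give $|f|\le C(1+|z|)^{3-N}e^{W_0}$. Thus $f\in B^p_{\sigma,\omega}$, and $f$ vanishes on $\Lambda$.

*Case 2: $\nu(\mathbb C)<\infty$.* The function
$$U(z)=\int\log\frac{|z-w|}{1+|w|}\,d\nu(w)$$
is subharmonic with Riesz measure $\nu$. Hence $v=U+\operatorname{Re}g$ with $g$ entire. Put $f=Fe^g$, so that (8) reads $\log|f|+U\le W_0+PM$.

The mean of $U$ over the unit circle centred at $z$ is
$$U_1(z)=\int\log\frac{\max(|z-w|,1)}{1+|w|}\,d\nu(w).$$
After division by $\log(2+|z|)$, the integrand is at least $-1$, and it tends to $1$ as $z\to\infty$ for each $w$. By Fatou's lemma, $U_1(z)\to+\infty$ unless $\nu=0$. In either case $U_1$ is bounded below on $\mathbb C$. Averaging over unit circles and using (4), we obtain
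$$\log|f(z)|\le W_0(z)+C+\frac1{2\pi}\int_0^{2\pi}PM(z+e^{i\theta})\,d\theta .$$
So $f$ has exponential type at most $\sigma$, and $fe^{-\omega}$ is bounded on $\mathbb R$. For $p<\infty$, Jensen's inequality gives
$$\int_{\mathbb R}|f|^pe^{-p\omega}dx\le C\int_0^{2\pi}\!\!\int_{\mathbb R}P[e^{pM}](x+e^{i\theta})\,dx\,d\theta=2\pi C\int_{\mathbb R} e^{pM}dx<\infty .$$
Again $f\in B^p_{\sigma,\omega}$, and $f$ vanishes on $\Lambda$.

This proves the theorem for every class between $\mathcal T_{\rm sm}$ and $\mathcal T$.

### Sufficiency of elementary tests

Put $\Phi=L+\frac1p\operatorname{Ent}$. We show that $\sup_{\mathcal T_{\rm el}}\Phi=\sup_{\mathcal T}\Phi$. Suppose $\varphi_n\to\varphi$ as in Lemma 4(ii), and also pointwise on $\Lambda\cap\mathbb R$. Then that lemma and Fatou's lemma give
$$\Phi(\varphi)\le\liminf\Phi(\varphi_n).\tag{9}$$

Fix $\varphi\in\mathcal T$ and $\varepsilon>0$. Let $t_1,t_2,\dots$ be independent random points with law $\mu_{\varphi_\varepsilon}$, and put
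$$\psi_n(x)=\Big(\frac1n\sum_{j\le n}\log|1-t_j/x|-\varepsilon\Big)^+\in\mathcal T_{\rm el}.$$
Apply (2) to $\varphi_\varepsilon$. By the strong law of large numbers and Fubini's theorem, almost surely $\psi_n\to\varphi_{2\varepsilon}$ almost everywhere and on $\Lambda\cap\mathbb R$.

Choose $R$ with $\int\log(1+|t|/R)\,d\mu_{\varphi_\varepsilon}<\varepsilon$. Since
$$\log|1-t/x|\le\log(1+|t|/R)+\log^+(R/|x|),$$
almost surely $\psi_n\le\log^+(R/|x|)$ on $\mathbb R_*$ for all large $n$. So these $\psi_n$ vanish outside $[-R,R]$ and converge in $L^1$. By (9), $\Phi(\varphi_{2\varepsilon})\le\sup_{\mathcal T_{\rm el}}\Phi$. Let $\varepsilon\to0$ and use (9) again. ∎

## 5. Proof of Theorem 2

Let $Y_p=Y_p(\sigma)$ be the space of transforms $\hat h(z)=\int_Ie^{izt}\,dh(t)$ of elements $h\in X_p^*$. Thus $h$ is a function in $L^q(I)$ if $p<\infty$, and a measure on $I$ if $p=\infty$. By the Hahn–Banach theorem, $E(\Lambda)$ is incomplete in $X_p$ exactly when $\Lambda$ is a zero subsequence for $Y_p$.

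The spaces $B^r_\sigma$ increase with $r$. The Paley–Wiener and Hausdorff–Young theorems therefore give
$$B^{p_-}_\sigma\subset Y_p\subset B^{p_+}_\sigma .$$
Parts (a) and (b) now follow from Theorem 1.

In case (c), $\Lambda$ is a zero subsequence for $B^{p_+}_\sigma$ but not for $B^{p_-}_\sigma$. Let $0\not\equiv f\in B^{p_+}_\sigma$ vanish on $\Lambda$. Since $1/p_--1/p_+\le1/2$, Hölder's inequality gives $f/(1+|x|)\in L^{p_-}$. Hence $f/(z-\zeta)\in B^{p_-}_\sigma$ for every zero $\zeta$ of $f$.

Taking $\zeta\in\Lambda$ proves the claim about removing a point. It also follows that the zero sequence of $f$ is exactly $\Lambda$, because dividing out an extra zero would make $\Lambda$ a zero subsequence for $B_\sigma^{p_-}$. This proves the claim about adding a point.

The indicator diagram of $f$ is the whole segment $[-i\sigma,i\sigma]$. Otherwise $e^{i\gamma z}f(z)\sin(\delta z)/z$ would lie in $B_\sigma^{p_-}$ for suitable $\gamma\in\mathbb R$ and $\delta>0$. A Cartwright function with symmetric indicator diagram and $f(0)\neq0$ equals $f(0)\lim_R\prod_{|\lambda|\le R}(1-z/\lambda)$, the product being taken over its zeros [12, Lecture 17]. So $f=f(0)F_\Lambda$. Consequently $E(\Lambda)$ is incomplete in $X_p$ if and only if $F_\Lambda\in Y_p$.

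Finally, $F_\Lambda=\hat h$ for a distribution $h$ supported in $I$. On the circle $\mathbb R/4\sigma\mathbb Z$, the Fourier coefficients of $h$ are $F_\Lambda(-\pi n/2\sigma)/4\sigma$. For $q>1$, the Fejér means of a distribution are bounded in $L^q$ exactly when it belongs to $L^q$. They are bounded in $L^1$ exactly when it is a measure. This proves (c). ∎

## 6. Proof of Theorem 3

By dilation, it suffices to construct each example for one value of $\sigma$. A real translation of the frequencies preserves completeness, so we need not keep them away from $0$. By *the diagonals* we mean the four rays $\arg z=\pm\pi/4,\pm3\pi/4$.

**Lemma 6.** *Let $F$ be entire of exponential type, with zero sequence $\Lambda$. Suppose that, for some $N$, $|F(z)|\ge|z|^{-N}e^{\sigma|y|}$ for large $z$ on the diagonals. Then $E(\Lambda)$ is incomplete in $X_p$ if and only if $F\in Y_p(\sigma)$.*

*Proof.* The "if" part is clear. Conversely, let $0\not\equiv f\in Y_p$ vanish on $\Lambda$. The entire function $f/F$ has exponential type and grows at most polynomially on the diagonals. By the Phragmén–Lindelöf principle it is a polynomial.

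It remains to note that $Y_p$ is closed under dividing out zeros. Indeed, if $\hat h(\zeta)=0$, then $\hat h(z)/(z-\zeta)$ is the transform of the bounded function $-i\int_{[-\sigma,t]}e^{i\zeta(s-t)}dh(s)$, $t\in I$. ∎

### Part (a)

Let $\mathcal C$ be the space of Fourier coefficient sequences of functions in $L^q(\mathbb T)$, or of measures on $\mathbb T$ if $q=1$. Fix $\eta>0$. If $f\in Y_p(\sigma)$ for some $\sigma$, then $(f(n+i\eta))_{n\in\mathbb Z}\in\mathcal C$: multiply $h$ by $e^{-\eta t}$ and periodize. Conversely, every sequence in $\mathcal C$ arises in this way from some $f\in Y_p(\pi)$.

We first find $c\in\mathcal C$ and a set $A$ of positive integers such that
$$c\,\mathbf 1_A\notin\mathcal C,\qquad\sum_{k,n\in A,\ k\ne n}\frac1{|k-n|}<\infty.\tag{10}$$
The trigonometric system is not unconditional in the $L^q$ norm when $q\ne2$. So there are trigonometric polynomials $g_j$ with spectrum in $[1,K_j]$, and sets $A_j\subset\{1,\dots,K_j\}$, such that $\|g_j\|_{L^q}\le2^{-j}$ while the part of $g_j$ with spectrum in $A_j$ has norm at least $j$.

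Choose integers $N_j$ with $N_{j+1}>2N_jK_j$, growing so fast that $A=\bigcup_jN_jA_j$ satisfies the second condition in (10). Let $c$ be the coefficient sequence of $\sum_jg_j(N_jt)$. If $c\,\mathbf 1_A$ belonged to $\mathcal C$, the de la Vallée Poussin means of its Fourier series would be bounded in $L^q$. The mean of order $N_jK_j$ is the sum of the first $j$ blocks, so the blocks would have bounded norms. This contradiction proves (10).

Choose $G\in Y_p(\pi)$ with $G(n+i\eta)=c_n$, and put
$$s(z)=\sin\pi(z-i\eta),\qquad F=s\cdot\Big(G+\frac{s^2}{(z-i\eta)^2}\Big),\qquad B(z)=\prod_{n\in A}\frac{z-n+i\eta}{z-n-i\eta}.$$
Then $F\in Y_p(3\pi)$. Since $|G|\le Ce^{\pi|y|}$, the function $F$ satisfies the lower bound of Lemma 6 with $\sigma=3\pi$.

By (10), $\sum_{n\in A}1/n<\infty$. So $B$ is a constant times a quotient of canonical products of genus zero, and $B\to1$ along the diagonals. Thus $BF$ is entire of exponential type and also satisfies the lower bound of Lemma 6. Its zeros are obtained from those of $F$ by replacing $n+i\eta$ with $n-i\eta$ for each $n\in A$.

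For $n\in\mathbb Z\setminus A$ we have $(BF)(n+i\eta)=0$. For $n\in A$,
$$(BF)(n+i\eta)=2\pi i\eta\,(-1)^nc_n\prod_{k\in A\setminus\{n\}}\Big(1+\frac{2i\eta}{n-k}\Big).$$
By (10), the sequence $((BF)(n+i\eta))_n$ differs from $2\pi i\eta(-1)^nc_n\mathbf 1_A(n)$ by an $\ell^1$ sequence. The space $\mathcal C$ contains $\ell^1$ and is invariant under multiplication by $(-1)^n$. So the sequence is not in $\mathcal C$, and $BF\notin Y_p(3\pi)$.

By Lemma 6, the zeros of $F$ give an incomplete system and the zeros of $BF$ give a complete one. As $\eta$ is arbitrary, (a) follows. ∎

### Part (b)

For a trigonometric polynomial $Q(z)=\sum a_ke^{ikz}$, write $\|Q\|=\|(a_k)\|_{\ell^q}$.

**Lemma 7.** *Let $Q$ be an even real trigonometric polynomial of degree $n\ge1$, with only real zeros and $Q(0)=1$. Let $0<\rho\le1/(4n+1)$, and put*
$$d=\frac{n\rho}{1-\rho},\qquad\sigma=2+d,\qquad\theta=\rho^{1+1/q}\|Q\|,\qquad F_Q(z)=\Big(\frac{\sin z}z\Big)^2\prod_{j\ge1}Q(\rho^jz).$$
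*The exponential system of the zeros of $F_Q$ is incomplete in $X_p$ if $\theta<1$, and complete if $\theta>1$.*

*Proof.* Note that $d\le1/4$. The quantity $\log|Q(z)|-n|y|$ is at most $C\min(1,|z|)$ on $\mathbb C$. On the diagonals, where $Q$ has no zeros, it is at least $-C\min(1,|z|)$. Also $\sum_j\min(1,\rho^j|z|)=O(\log|z|)$ as $z\to\infty$.

Hence $F_Q$ satisfies the hypotheses of Lemma 6. Moreover, by the Paley–Wiener–Schwartz theorem, $\prod_jQ(\rho^jz)=\hat\beta(z)$ for a distribution $\beta$ supported in $[-d,d]$, with $\langle\beta,1\rangle=1$.

Let $\tau$ be the triangle function with $\hat\tau=(\sin z/z)^2$, so that $\tau''=\frac14(\delta_{-2}-2\delta_0+\delta_2)$. Put
$$\alpha_j=\sum_ka_k\delta_{k\rho^j},\qquad\beta_J=\alpha_1*\dots*\alpha_J=\sum_\xi b_\xi\delta_\xi .$$
The points $\xi=\sum_{j\le J}k_j\rho^j$, $|k_j|\le n$, lie in $[-d,d]$. Since $(2n+1)\rho\le1$, different digit strings give points at distance at least $\rho^J$. In particular $\|b\|_{\ell^q}=\|Q\|^J$.

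*Suppose $\theta<1$.* The function $D(t)=\frac12\big(\sum_ka_k|t-k|-|t|\big)$ vanishes for $|t|\ge n$, because $\sum a_k=1$ and $\sum ka_k=0$. Put $D_j(t)=\rho^jD(t/\rho^j)$. Then $D_j''=\alpha_j-\delta_0$, so
$$\tau*\beta_{J+1}-\tau*\beta_J=\tau''*\beta_J*D_{J+1}.$$
The translates of $D_{J+1}$ by the points $\xi$ have disjoint supports. The $L^q$ norm of the right side is therefore at most $C\|Q\|^J\rho^{J(1+1/q)}=C\theta^J$. So $\tau*\beta_J$ converges in $L^q(I)$, and $F_Q\in Y_p$.

*Suppose $F_Q=\hat h$ with $h\in X_p^*$.* Then $h=\tau*\beta$, so $h''=-\beta/2$ on $(-1,1)$. Take a smooth $\chi$ supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac13,\frac13]$. Put $\chi_\xi(t)=\chi((t-\xi)/\rho^J)$.

The distribution $\beta$ is the convolution of $\beta_J$ with a dilate of $\beta$ that has total mass $1$ and support in $[-\rho^J/4,\rho^J/4]$. Hence
$$b_\xi=\langle\beta,\chi_\xi\rangle=-2\langle h,\chi_\xi''\rangle .$$
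The functions $\chi_\xi''$ have disjoint supports and $L^p$ norms $C\rho^{-J(1+1/q)}$. Hölder's inequality gives
$$\|Q\|^J=\|b\|_{\ell^q}\le C\rho^{-J(1+1/q)}\|h\|_{X_p^*}$$
for all $J$. Thus $\theta\le1$, and Lemma 6 completes the proof. ∎

**Lemma 8.** *Let $q\ne2$. There are even real trigonometric polynomials $Q_0,Q_1,Q_2$ of the same degree $n\ge1$, with only real zeros, such that $Q_j(0)=1$, $Q_1^2=Q_0Q_2$, and*
$$\|Q_1\|>\max\big(\|Q_0\|,\|Q_2\|,(4n+1)^2\big).\tag{11}$$

*Proof.* For a trigonometric polynomial $T=\sum t_ke^{ikz}$, let $[T]$ be the $\ell^q$ norm of the four numbers $\sum_l(-1)^lt_{r+4l}$, $r=0,1,2,3$. These are the coefficients of $T$ reduced modulo $e^{4iz}+1$. So $[T]$ depends only on the values of $T$ on $Z=\{z:e^{4iz}=-1\}$. We have
$$\lim_{N\to\infty}\frac{\|(1-\cos4z)^NT\|}{\|(1-\cos4z)^N\|}=[T].\tag{12}$$
Indeed, the coefficient of $e^{4ilz}$ in $(1-\cos4z)^N$ is $(-1)^lw_l$, where $w_l=2^{-N}\binom{2N}{N+l}$. By the local central limit theorem, a fixed shift changes $w$ by $o(\|w\|_{\ell^q})$ in $\ell^q$. This gives (12).

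Put $u=\sqrt2\cos z$. On $Z$ it takes the values $\pm1$. Also $[1]=1$ and $[u]=2^{1/q-1/2}$. For small $\delta>0$, the quadratics
$$H_\pm(u)=u(u+1)\pm\delta(u-1)(u-\sqrt2)$$
have both their roots in $(-\sqrt2,\sqrt2)$. They satisfy $H_+=H_-\ne0$ at $u=1$ and $u=\sqrt2$, and $H_+=-H_-\ne0$ at $u=-1$. Put
$$T_j=(u-u_0)^mH_+^jH_-^{2-j},\qquad j=0,1,2,$$
where $u_0\in(-1,1)$ and $m\in\{1,2\}$.

As functions of $z$, the $T_j$ are even and have only real zeros. They have the same degree and the same nonzero value at $z=0$, and $T_1^2=T_0T_2$. On $Z$ we have $T_1=uT_0$ and $T_2=T_0$.

As $u_0$ and $m$ vary, the ratio of the values of $(u-u_0)^m$ at $u=1$ and $u=-1$ takes every nonzero real value. Choose them so that on $Z$ the function $T_0$ is constant if $q<2$, and is a constant multiple of $u$ if $q>2$. In both cases
$$[T_1]=2^{|1/q-1/2|}[T_0]>[T_0]=[T_2].$$
By (12) we can fix $N\ge1$ so that $\|(1-\cos4z)^NT_j\|$ is strictly larger for $j=1$ than for $j=0,2$. Put
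$$Q_j=c_\varepsilon(\cos\varepsilon-\cos4z)^NT_j,$$
where the common constant $c_\varepsilon$ makes $Q_j(0)=1$. All zeros of $Q_j$ are real. For small $\varepsilon>0$ the strict inequalities between the norms persist. As $\varepsilon\to0$ the degree stays fixed and $|c_\varepsilon|\to\infty$. So (11) holds for small $\varepsilon$. ∎

To finish, choose $\rho$ so that $\rho^{-(1+1/q)}$ lies strictly between the two sides of (11). Then $\rho<1/(4n+1)$. Let $\Lambda_j$ be the zero sequence of $F_{Q_j}$. These sequences are real, and $F_{Q_1}^2=F_{Q_0}F_{Q_2}$ gives $2n_{\Lambda_1}=n_{\Lambda_0}+n_{\Lambda_2}$.

Lemma 7 applies to all three with the same $\sigma$. We have $\theta<1$ for $j=0,2$ and $\theta>1$ for $j=1$. So $E(\Lambda_0)$ and $E(\Lambda_2)$ are incomplete, and $E(\Lambda_1)$ is complete. ∎
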